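\documentclass[a4paper,11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Bag}{Bag}
\DeclareMathOperator{\Parent}{Parent}
\DeclareMathOperator{\Anc}{Anc}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\Edge}{Edge}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Own}{Own}
\DeclareMathOperator{\InS}{InS}
\DeclareMathOperator{\InY}{InY}
\DeclareMathOperator{\fg}{fg}

\title{A Short Proof that Definability Equals Recognizability for
$k$-Outerplanar Graphs}
\author{Claude}
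\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By Courcelle's Theorem, tree automata working on tree decompositions of bounded
width can recognize all graph properties that are definable in counting monadic
second order logic (CMSOL). The converse, conjectured by Courcelle, is due to
Jaffke and Bodlaender for $k$-outerplanar graphs and to Boja\'nczyk and
Pilipczuk in general. We give a short and elementary proof for $k$-outerplanar
graphs. It obtains a definable tree decomposition from two spanning trees, and
needs neither 3-connected components nor factorization forests.
\end{abstract}

\section{Introduction}\label{secIntro}
In 1990, Courcelle proved that each sentence of counting monadic second order
logic (CMSOL) can be evaluated by a finite tree automaton that reads a tree
decomposition of bounded width \cite{Cou90}. In short, definable graph
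properties are recognizable. He conjectured that the two notions coincide on
graphs of bounded treewidth. The obstacle is that a sentence sees only the
graph, so it has to find a tree decomposition before it can simulate an
automaton.

Early cases of the conjecture were forests \cite{Cou90}, partial 2-trees
\cite{Cou91} and partial 3-trees \cite{Kal00}. Jaffke and Bodlaender
\cite{JB15} treated $k$-outerplanar graphs (see also \cite{JBHT17}). They start
with 3-connected graphs, whose embedding is definable. To reach the general
case they use the definability of Tutte's decomposition \cite{Cou99}, handle its
virtual edges by eliminating edge quantifiers \cite{Cou94}, and coordinate the
choices made in the different 3-connected components. Boja\'nczyk and Pilipczuk
\cite{BP16} then proved the whole conjecture. They settle bounded pathwidth with
Simon's factorization forest theorem, and reduce bounded treewidth to that case
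by a separate argument. Bourneuf et al.\ \cite{BJMMP26} recently gave a compact
proof of a stronger form of the first step, again with Simon's theorem. That
step alone does not cover $k$-outerplanar graphs, whose pathwidth is unbounded.
Siebertz's extension to bounded cliquewidth \cite{Sie26} builds on \cite{BP16}.

We prove the theorem of Jaffke and Bodlaender without these tools. Our
construction uses only textbook facts on plane graphs, and has two steps. First,
turning once around each vertex of the outer face and repeating this $k$ times
yields a spanning tree $T$ such that $4k$ vertices cover the non-tree edges of
any fundamental cut. Second, we record which sibling subtrees of $T$ are
adjacent. The children of any one vertex then form an outerplanar graph, which a
depth-first search decomposes. The result is a tree decomposition of width at
most $16k+3$, described by two predicates that do not depend on $k$. This is
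wider than the $3k+3$ stated in \cite{JB15}, which does not affect the theorem.

The plan of defining a tree decomposition is Courcelle's \cite{Cou91}. Finding
$T$ by peeling the outer face, and filling bags with endpoints of non-tree
edges, goes back to Bodlaender \cite{Bod98} and is also the basis of
\cite{JB15}. Dual trees are a standard means to control fundamental cuts
\cite{Ost10, BKMO11}, and Tamaki \cite{Tam03} obtained decompositions from a
breadth-first search of the vertex-face incidences. Our contribution is to bound
the cuts by vertices instead of edges, and to resolve vertices of large degree
through the adjacency of siblings, so that the embedding never has to be defined
in logic.

Section \ref{secPrel} fixes the terminology and includes a proof of the known
reduction to definable tree decompositions. Section \ref{secMain} contains the
construction, and Section \ref{secConc} some closing remarks.

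\section{Preliminaries}\label{secPrel}
\subsection{Graphs and Tree Decompositions}
Graphs $G=(V,E)$ are finite, undirected and, except for duals, simple. We write
$N_G(C)$ for the set of vertices outside $C$ that have a neighbor in $C$. In a
rooted tree $T$, the set of descendants of $x$, including $x$, is $D_T(x)$. An
edge \emph{leaves} a vertex set if exactly one of its endpoints lies in it.

A \emph{tree decomposition} $(U,X)$ of $G$ assigns a \emph{bag}
$X_x\subseteq V$ to each node $x$ of a rooted forest $U$, such that every edge
lies in a bag and, for every vertex, the nodes whose bags contain it form a
nonempty subtree. Its \emph{width} is $\max_x|X_x|-1$. It follows that for every
connected vertex set, the nodes whose bags meet it form a subtree.

\begin{definition}[Normal Tree]
A rooted spanning tree $U$ of a connected graph $H$ is \emph{normal}, if every
edge of $H$ joins a vertex to one of its ancestors. Its \emph{width} is
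$\max_x |N_H(D_U(x))|$.
\end{definition}

These are the depth-first search trees. Like all elimination forests (cf.\
\cite{BP22}), they yield tree decompositions.

\begin{proposition}\label{propNormal}
If $U$ is a normal tree of $H$ and $Y_x=\{x\}\cup N_H(D_U(x))$, then $(U,Y)$ is
a tree decomposition of $H$.
\end{proposition}
\begin{proof}
An edge lies in the bag of its lower endpoint. If $y\in Y_x$, then $y$ is an
ancestor of $x$ by normality, and $y$ lies in all bags on the path from $x$ to
$y$.
\end{proof}

\begin{definition}[$k$-Outerplanar Graph]
A \emph{plane graph} is a graph drawn in the plane without crossings. A graph is
\emph{$k$-outerplanar}, if it has such a drawing of which nothing remains after
$k$ rounds of deleting all vertices on the outer face. For $k=1$ we say
\emph{outerplanar}.
\end{definition}

The dual $G^*$ of a connected plane graph $G$ has the faces of $G$ as its
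vertices, and we identify its edges with those of $G$. Besides the Jordan curve
theorem and the 6-colorability of planar graphs, we use the following standard
facts (see \cite[Chapter 4]{Die17} and \cite{BK79}).
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $B\subseteq E$ forms a tree in $G^*$, then $G-B$ is connected
and has the dual $G^*/B$. That is, the faces of this tree merge into one, and
the other faces do not change.
\item\label{P2} If $B$ is a spanning tree of $G^*$, then $T=G-B$ is a spanning
tree of $G$. For an edge $e$ of $T$, the edges of $B$ that join the two
components of $T-e$ form the path in $B$ between the faces on the two sides of
$e$.
\item\label{P3} If adding to $H$ a vertex adjacent to all others gives a planar
graph, then $H$ is outerplanar. The vertices of an outerplanar graph can be
numbered such that no two edges $\{a,b\}$, $\{c,d\}$ satisfy $a<c<b<d$.
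\end{enumerate}

\subsection{Monadic Second Order Logic of Graphs}
Formulas of \emph{monadic second order logic} (MSOL) quantify over vertices,
edges, vertex sets and edge sets, and test equality, membership and incidence.
In CMSOL they may also test $|Z|\equiv p \pmod q$ for constants $p$ and $q$. A
property is \emph{CMSOL-definable}, if some sentence holds in exactly the graphs
that have it. A predicate may have free set variables besides its displayed
arguments. These are its \emph{parameters}.

\begin{definition}[Defining a Tree Decomposition]
Let $(U,X)$ be a tree decomposition of $G$ whose nodes are the vertices of $G$.
Two MSOL-predicates $\Parent(x,y)$ and $\Bag(x,v)$ \emph{define} $(U,X)$, if for
some values of their parameters they express that $x$ is the parent of $y$ in
$U$ and that $v\in X_x$, respectively.
\end{definition}

\subsection{Tree Automata and Recognizability}
We use the Myhill--Nerode form of recognizability, which avoids fixing an
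encoding of tree decompositions. An \emph{$\ell$-piece} is a graph in which some
vertices carry distinct labels from $\{0,\ldots,\ell\}$, and which has a tree
decomposition of width at most $\ell$ with all labeled vertices in one bag. The
sum $A\oplus K$ arises from the disjoint union of $A$ and $K$ by identifying
equally labeled vertices and merging parallel edges. It is again an
$\ell$-piece, as the two decompositions can be linked by a new bag consisting of
the labeled vertices. By $\fg_I(A)$ we denote $A$ with the labels in $I$ erased.

\begin{definition}[Recognizable Property]\label{defRec}
Let $P$ be a graph property. For $\ell$-pieces $A$ and $A'$, write
$A\sim_\ell A'$, if $P(A\oplus K)\Leftrightarrow P(A'\oplus K)$ for all
$\ell$-pieces $K$, where $P$ ignores labels. We call $P$ \emph{recognizable}, if
each $\sim_\ell$ has finitely many classes.
\end{definition}

\begin{remark}
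In \cite{Kal00, JB15}, one asks instead for a tree automaton that decides $P$ on
tree decompositions of width $\ell$. Such an automaton makes the index of
$\sim_\ell$ finite: two pieces are interchangeable if they agree on their
labeled vertices and their decompositions lead to the same state (cf.\
\cite[Chapter 12]{DF13}). Conversely, Courcelle's Theorem provides such an
automaton for every CMSOL-definable property and every $\ell$. Hence Theorem
\ref{thmMain} holds for both definitions. It also makes no difference to ask for
a single width $\ell$ that bounds the treewidth of the graphs considered, since
for sets of graphs of treewidth at most $\ell$, recognizability at width $\ell$
implies recognizability at all widths \cite{CL96}.
\end{remark}

The next lemma is due to Courcelle \cite{Cou91}, see also \cite[Lemma
5.4]{Kal00}. It is a common ingredient of \cite{JB15} and \cite{BP16}, and we
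prove it for completeness.

\begin{lemma}\label{lemRun}
Let $P$ be recognizable, $\ell\ge 0$, and $\Parent$ and $\Bag$ MSOL-predicates.
Some CMSOL-sentence holds in a graph $G$ if and only if $G$ has property $P$ and
the two predicates define a tree decomposition of $G$ of width at most $\ell$.
\end{lemma}
\begin{proof}
The relation $\sim_\ell$ is compatible with $\oplus$, which is associative and
commutative. It is compatible with $\fg_I$, as $\fg_I(A)\oplus K$ and
$A\oplus\fg_I(K)$ differ only in their labels. So the classes $[A]$ form a
finite commutative monoid $\mathcal M$ on which the maps $\fg_I$ are defined.
Taking $K$ empty shows that $[A]$ determines whether $A$ has property $P$.

The sentence guesses the parameters and two maps $c\colon V\to\{0,\ldots,\ell\}$
and $q\colon V\to\mathcal M$, and checks the following.
\begin{enumerate}[label=(\roman*)]
\item The predicates describe a tree decomposition $(U,X)$ of $G$, and $c$ is
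injective on every bag.
\item Let $A_x$ be $G[X_x]$ labeled by $c$, and $I_x$ the set of labels of those
vertices of $X_x$ that are not in the parent bag (all of them, if $x$ is a
root). Then every node $x$ satisfies
\[
q(x)=\fg_{I_x}\Big([A_x]\oplus\bigoplus_{y\text{ child of }x}q(y)\Big).
\]
\item The sum of $q(r)$ over all roots $r$ is a class with property $P$.
\end{enumerate}
Condition (i) is an MSOL-statement. There are finitely many possibilities for
$A_x$ and $I_x$, each of which can be tested in MSOL. The multiples of an
element of $\mathcal M$ are ultimately periodic. Hence the sums depend only on
how often each class occurs, counted up to a fixed threshold and modulo a fixed
number, and so (ii) and (iii) are CMSOL-statements.

A tree decomposition admits a map $c$ as in (i) if and only if its width is at
most $\ell$: color greedily from the roots down. Given $c$, exactly one map $q$
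satisfies (ii). By induction from the leaves, $q(x)$ is the class of the
subgraph induced by the union of the bags in the subtree of $x$, with labels on
the vertices shared with the parent bag. Therefore (iii) says that $G$ has
property $P$.
\end{proof}

\section{The Main Result}\label{secMain}
In view of Lemma \ref{lemRun}, our task is to define a tree decomposition of
bounded width in each $k$-outerplanar graph. We construct two trees in Sections
\ref{secOwners} and \ref{secSibling}, and combine them in Section \ref{secDef}.

\subsection{A Spanning Tree whose Cuts Have Few Owners}\label{secOwners}
We will select one endpoint of each non-tree edge as its \emph{owner}. The
owners of a set of edges are the vertices that own at least one of them. The
construction proceeds along the layer numbers of the faces, which also appear in
\cite{JB15}.

\begin{definition}[Layer Number]
Call two faces of a plane graph adjacent, if they share a vertex. The
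\emph{layer number} of a face is its distance from the outer face with respect
to this adjacency.
\end{definition}

\begin{proposition}\label{propLayer}
In a $k$-outerplanar drawing of $G$, all layer numbers are at most $k$.
\end{proposition}
\begin{proof}
It suffices to show, by induction on $i$, that a vertex $v$ deleted in round $i$
lies on a face of layer number at most $i-1$. Let $G_i$ be the graph at the
start of this round. Some face $f$ of $G$ incident to $v$ is contained in the
outer face of $G_i$. If $f$ is incident to a vertex deleted earlier, its layer
number is at most $(i-2)+1$. Otherwise $f$ is itself a face of $G_i$, so it is
unbounded and has layer number 0.
\end{proof}

\begin{lemma}\label{lemDual}
Let $G$ be a connected plane graph with outer face $o$ and layer numbers at most
$h$. One can choose a spanning tree $B$ of $G^*$ and owners for its edges, such
that every path in $B$ that ends in $o$ has at most $2h$ owners.
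\end{lemma}
\begin{proof}
We use induction on $h$. For $h=0$ there is only one face, so let $h\ge 1$. Pick
a point $p$ in $o$. Join it to each vertex on $o$ by an arc through $o$, such
that the arcs meet only in $p$. Name these \emph{outer} vertices
$v_1,\ldots,v_m$, in the clockwise order of their arcs at $p$.

For $i=1,\ldots,m$, make one counterclockwise \emph{turn} on a small circle
around $v_i$, starting on the arc of $v_i$. Whenever crossing an edge $e$ takes
us into an inner face $f$ that we have never visited before, we say that $v_i$
\emph{discovers} $f$. We then mark $e$, make $v_i$ its owner, and call the face
we just left the parent of $f$. The marked edges form a tree $B_1$ in $G^*$ with
root $o$, whose other nodes are the faces of layer number 1.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.15, >=stealth,
  dot/.style={circle, fill, inner sep=1.4pt}]
\node[dot, label=above:$p$] (p) at (0,1.6) {};
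\node[dot, label=below:$v_1$] (a) at (3,0) {};
\node[dot, label=right:$v_i$] (b) at (1.5,0) {};
\node[dot, label=below:$v_{i+1}$] (c) at (0,0) {};
\node[dot, label=left:$v_j$] (d) at (-1.5,0) {};
\node[dot, label=below:$v_m$] (e) at (-3,0) {};
\draw[dashed] (p)--(a) (p)--(c) (p)--(e);
\draw[thick,->] (p)--(b);
\draw[thick,->] (b) .. controls (1.5,-1.4) and (-1.5,-1.4) ..
  node[below] {through $f$} (d);
\draw[thick,->] (d)--(p);
\draw[->] (1.5,0) ++(133:0.45) arc (133:258:0.45);
\end{tikzpicture}
\caption{The curve $J$ (bold) separates $v_1,\ldots,v_{i-1}$ from the part of
the turn around $v_i$ that precedes the discovery of $f$.}
\label{figTurn}
\end{figure}

We claim that the path in $B_1$ from a face $f\neq o$ to $o$ has at most two
owners. Let $v_i$ discover $f$, so that $f$ is incident to none of
$v_1,\ldots,v_{i-1}$.

\emph{Case 1: $f$ is incident to some $v_j$ with $j>i$.} Let $J$ be a simple
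closed curve that follows the arc from $p$ to $v_i$, enters $f$ in the corner
where $f$ was discovered, runs through $f$ to $v_j$, and follows the arc back to
$p$ (Figure \ref{figTurn}). As the arcs are numbered clockwise,
$v_1,\ldots,v_{i-1}$ lie strictly on the left side of $J$. As the turn around
$v_i$ is counterclockwise, it stays on the right side until it discovers $f$. An
inner face $g$ visited before $f$ in this turn is disjoint from $J$, and thus
lies entirely on the right side. So $g$ is incident to none of
$v_1,\ldots,v_{i-1}$, which means that it was discovered in this same part of
the turn. In particular, its parent is $o$ or another such face. Hence $v_i$
owns the whole path from $f$ to $o$.

\emph{Case 2: $v_i$ is the only outer vertex of $f$.} Then $v_i$ owns the edge
to the parent of $f$, and this parent is again incident to $v_i$. Repeating the
argument, we reach $o$ or a face covered by Case 1 along edges owned by $v_i$.
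This proves the claim.

By \ref{P1}, the graph $G-B_1$ is connected, and its outer face has absorbed all
faces of layer number 1. Its layer numbers are therefore at most $h-1$. Let $B'$
be the spanning tree of its dual $G^*/B_1$ given by induction. Then
$B=B'\cup B_1$ is a spanning tree of $G^*$. A path to $o$ in $B$ consists of a
path to the outer face in $B'$, followed by a path to $o$ in $B_1$. So it has at
most $2(h-1)+2$ owners.
\end{proof}

\begin{corollary}\label{corTree}
In a connected $k$-outerplanar graph, one can choose a rooted spanning tree $T$
and owners for the non-tree edges, such that for each vertex $y$ the non-tree
edges leaving $D_T(y)$ have at most $4k$ owners.
\end{corollary}
\begin{proof}
By Proposition \ref{propLayer}, Lemma \ref{lemDual} applies with $h=k$. Root
$T=G-B$ anywhere. If $y$ is the root, no edge leaves $D_T(y)$. Otherwise the
edges in question form a path in $B$ by \ref{P2}, and this path is contained in
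the union of two paths ending in $o$.
\end{proof}

\begin{remark}
It is essential to count owners and not edges. The graph $K_{2,n}$ is
2-outerplanar and has $n$ edge-disjoint paths between two of its vertices, so
each of its spanning trees has a fundamental cut with at least $n$ edges. In
particular, the bound of $2k$ on the edge remember number, stated at the end of
Section 3.1 of the arXiv version of \cite{JB15}, does not hold without a
restriction on the degrees.
\end{remark}

\subsection{The Sibling Graph}\label{secSibling}
Corollary \ref{corTree} controls each subtree of $T$ separately. However, a
vertex may have many children, with many edges running between their subtrees.
The following graph records these connections.

\begin{definition}[Sibling Graph]
Let $T$ be a rooted spanning tree of $G$. The \emph{sibling graph} $L$ is
obtained from $T$ by joining two distinct vertices $x$ and $y$ with the same
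parent whenever $G$ has an edge between $D_T(x)$ and $D_T(y)$.
\end{definition}

\begin{lemma}\label{lemOuter}
Every connected outerplanar graph $H$ has a normal tree of width at most 2.
\end{lemma}
\begin{proof}
Number the vertices $1,\ldots,n$ as in \ref{P3}. Call a triple $(a,b,C)$
\emph{admissible}, if $C$ is a connected vertex set that lies strictly between
the integers $a$ and $b$ (in either order) and $b\in N_H(C)\subseteq\{a,b\}$. We
show by induction on $|C|$ that $H[C]$ then has a normal tree, rooted at a
neighbor of $b$, in which each set of descendants has at most two neighbors in
$H$.

Let $c$ be the neighbor of $b$ in $C$ that maximizes $|c-b|$, and let $C'$ be a
component of $H[C]-c$. Then $c\in N_H(C')\subseteq\{a,b,c\}$. Because of the
edge $\{b,c\}$, no edge joins a vertex strictly between $b$ and $c$ to a vertex
beyond $c$. So there are two possibilities. If $C'$ lies between $b$ and $c$,
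then $a\notin N_H(C')$, and $(b,c,C')$ is admissible. If $C'$ lies between $c$
and $a$, then $b\notin N_H(C')$ by the choice of $c$, and $(a,c,C')$ is
admissible. Attach the trees obtained by induction to the root $c$. The result
is normal, and the set of descendants of $c$ is $C$, as required.

Finally, apply this to $(n+1,1,C)$ for each component $C$ of $H-1$, and attach
the resulting trees to the root $1$.
\end{proof}

\begin{lemma}\label{lemSibling}
For every rooted spanning tree $T$ of a planar graph $G$, the sibling graph $L$
has a normal tree $U$ of width at most 3 with the same root as $T$.
\end{lemma}
\begin{proof}
Let $H_v$ be the subgraph of $L$ induced by the children of $v$ in $T$. In
$G[D_T(v)]$, contract the set $D_T(c)$ for each child $c$. This gives $H_v$
together with the vertex $v$, which is adjacent to all others. The contracted
graph is planar, so $H_v$ is outerplanar by \ref{P3}.

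For every $v$ and every component of $H_v$, take the tree from Lemma
\ref{lemOuter} and make its root a child of $v$. Together these trees form a
spanning tree $U$ of $L$ with the same root as $T$. It is normal, because the
chosen trees are normal and all vertices of $H_v$ are descendants of $v$ in $U$.

Let $x$ be a vertex of $H_v$, and $W$ its set of descendants in the tree chosen
for its component. Then $D_U(x)=\bigcup_{c\in W}D_T(c)$. An edge of $L$ that
leaves $D_T(c)$ joins $c$ to $v$ or to a sibling of $c$. Hence
$N_L(D_U(x))\subseteq\{v\}\cup N_{H_v}(W)$, and this set has at most three
elements.
\end{proof}

\subsection{Defining the Tree Decomposition}\label{secDef}
Let $G$ be a connected $k$-outerplanar graph. Take $T$ and the owners from
Corollary \ref{corTree}, and $L$ and $U$ from Lemma \ref{lemSibling}. For
vertices $x$ and $y$, let
\begin{align*}
S_y&=\{y\}\cup\{w : w\text{ owns a non-tree edge leaving }D_T(y)\},\\
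Y_x&=\{x\}\cup N_L(D_U(x)),\\
X_x&=\textstyle\bigcup_{y\in Y_x}S_y.
\end{align*}

\begin{lemma}\label{lemTD}
$(U,X)$ is a tree decomposition of $G$ of width at most $16k+3$.
\end{lemma}
\begin{proof}
We have $|X_x|\le 4(4k+1)$, and $(U,Y)$ is a tree decomposition of $L$ by
Proposition \ref{propNormal}.

For a non-tree edge $e$, let $Q_e=\{y : e\text{ leaves }D_T(y)\}$. This is the
path in $T$ between the endpoints of $e$, without its topmost vertex. If that
vertex is an interior vertex of the path, then its two neighbors on the path are
siblings, and $e$ makes them adjacent in $L$. Thus $Q_e$ is always connected in
$L$, and each endpoint of $e$ lies in $Q_e$ or is adjacent to it in $L$.

It follows that for each vertex $w$, the set
\[
M_w=\{y : w\in S_y\}=\{w\}\cup\bigcup_{e\text{ owned by }w}Q_e
\]
is connected in $L$. Since $w\in X_x$ if and only if $Y_x$ meets $M_w$, the
nodes $x$ with $w\in X_x$ form a nonempty subtree of $U$.

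Now let $e=\{w,z\}$ be an edge of $G$, where $w$ is the owner if $e$ is not in
$T$. Some $y\in M_w$ is equal to $z$ or adjacent to $z$ in $L$: take $y=w$ if
$e$ is in $T$, and a suitable $y\in Q_e$ otherwise. Some bag $Y_x$ contains $y$
and $z$, and then $X_x$ contains $w$ and $z$.
\end{proof}

\begin{lemma}\label{lemDef}
There are MSOL-predicates $\Parent$ and $\Bag$ with ten parameters that, for
every $k$ and every $k$-outerplanar graph $G$, define a tree decomposition of
$G$ of width at most $16k+3$.
\end{lemma}
\begin{proof}
Suppose first that $G$ is connected. We define the decomposition of Lemma
\ref{lemTD}. Two parameters give the edge set $F$ of $T$ and the set $R$
consisting of its root. As reachability is expressible in MSOL, so is the
relation $z\in D_T(y)$.

The owners are encoded like an orientation in \cite[Lemma 4.8]{Kal00}. We take
the classes $V_1,\ldots,V_6$ of a proper coloring of $G$, and the set $O$ of
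non-tree edges whose owner is the endpoint of smaller color.

To encode $U$, let an edge of $T$ \emph{represent} itself, and let an edge of
$G$ between $D_T(x)$ and $D_T(y)$, for distinct siblings $x$ and $y$, represent
$\{x,y\}$. This relation is expressible in MSOL, and every edge of $L$ has a
representative. An edge of $G$ represents at most one edge of $L$, since in the
second case its endpoints are incomparable in $T$, and $x$ and $y$ must be
children of their lowest common ancestor. Hence a set $F'\subseteq E$,
consisting of one representative for each edge of $U$, determines $U$. This is
the last parameter.

The parent relation of $U$ and the definitions of $S_y$, $Y_x$ and $X_x$ now
translate literally into MSOL, as written out in Appendix \ref{appPred}. If $G$
is disconnected, its components are $k$-outerplanar, and we let each parameter
be the union of its values on the components. The same predicates then define
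the disjoint union of their decompositions.
\end{proof}

\begin{theorem}\label{thmMain}
On $k$-outerplanar graphs, the recognizable and the CMSOL-definable properties
coincide. More precisely, every CMSOL-definable property is recognizable, and
for every recognizable property $P$ and every $k$ there is a CMSOL-sentence
$\Phi$ that holds in a $k$-outerplanar graph if and only if $P$ does. If only
$k$-outerplanar graphs have property $P$, then $\Phi$ defines $P$ among all
graphs.
\end{theorem}
\begin{proof}
The first implication is Courcelle's Theorem \cite{Cou90}. For the converse,
apply Lemma \ref{lemRun} with $\ell=16k+3$ to the predicates of Lemma
\ref{lemDef}. The resulting sentence implies $P$ in every graph, and it holds in
every $k$-outerplanar graph with property $P$.
\end{proof}

\section{Conclusion}\label{secConc}
We have derived Courcelle's Conjecture for $k$-outerplanar graphs from two
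spanning trees, one of the graph and one of its sibling graph. The embedding
serves only to show that suitable trees exist, and the predicates never refer to
it. This is why no assumption of higher connectivity is needed. The number of
layers matters only in Section \ref{secOwners}. The remaining argument applies
unchanged to any class of planar graphs with spanning trees whose fundamental
cuts have a bounded number of owners.

\begin{thebibliography}{99}
\small

\bibitem{BK79}
F.~Bernhart and P.~C. Kainen.
The book thickness of a graph.
\emph{J. Combin. Theory Ser. B}, 27:320--331, 1979.

\bibitem{Bod98}
H.~L. Bodlaender.
A partial $k$-arboretum of graphs with bounded treewidth.
\emph{Theoret. Comput. Sci.}, 209:1--45, 1998.

\bibitem{BKMO11}
H.~L. Bodlaender, K.~Kozawa, T.~Matsushima, and Y.~Otachi.
Spanning tree congestion of $k$-outerplanar graphs.
\emph{Discrete Math.}, 311:1040--1045, 2011.

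\bibitem{BP16}
M.~Boja\'nczyk and Mi.~Pilipczuk.
Definability equals recognizability for graphs of bounded treewidth.
In \emph{LICS 2016}, pages 407--416. arXiv:1605.03045.

\bibitem{BP22}
M.~Boja\'nczyk and Mi.~Pilipczuk.
Optimizing tree decompositions in MSO.
\emph{Log. Methods Comput. Sci.}, 18(1):26, 2022.

\bibitem{BJMMP26}
R.~Bourneuf, G.~Joret, P.~Micek, M.~Milani\v{c}, and Mi.~Pilipczuk.
Tree decompositions whose trees are subgraphs: An application of Simon's
factorization. arXiv:2602.24270, 2026.

\bibitem{Cou90}
B.~Courcelle.
The monadic second-order logic of graphs I: Recognizable sets of finite graphs.
\emph{Inform. and Comput.}, 85:12--75, 1990.

\bibitem{Cou91}
B.~Courcelle.
The monadic second-order logic of graphs V: On closing the gap between
definability and recognizability.
\emph{Theoret. Comput. Sci.}, 80:153--202, 1991.

\bibitem{Cou94}
B.~Courcelle.
The monadic second order logic of graphs VI: On several representations of
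graphs by relational structures.
\emph{Discrete Appl. Math.}, 54:117--149, 1994.

\bibitem{Cou99}
B.~Courcelle.
The monadic second-order logic of graphs XI: Hierarchical decompositions of
connected graphs.
\emph{Theoret. Comput. Sci.}, 224:35--58, 1999.

\bibitem{CL96}
B.~Courcelle and J.~Lagergren.
Equivalent definitions of recognizability for sets of graphs of bounded
tree-width.
\emph{Math. Structures Comput. Sci.}, 6:141--165, 1996.

\bibitem{Die17}
R.~Diestel.
\emph{Graph Theory}. Springer, 5th edition, 2017.

\bibitem{DF13}
R.~G. Downey and M.~R. Fellows.
\emph{Fundamentals of Parameterized Complexity}. Springer, 2013.

\bibitem{JB15}
L.~Jaffke and H.~L. Bodlaender.
Definability equals recognizability for $k$-outerplanar graphs.
In \emph{IPEC 2015}, LIPIcs 43, pages 175--186. arXiv:1509.08315.

\bibitem{JBHT17}
L.~Jaffke, H.~L. Bodlaender, P.~Heggernes, and J.~A. Telle.
Definability equals recognizability for $k$-outerplanar graphs and $l$-chordal
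partial $k$-trees.
\emph{European J. Combin.}, 66:191--234, 2017.

\bibitem{Kal00}
D.~Kaller.
Definability equals recognizability of partial 3-trees and $k$-connected partial
$k$-trees.
\emph{Algorithmica}, 27:348--381, 2000.

\bibitem{Ost10}
M.~I. Ostrovskii.
Minimum congestion spanning trees in planar graphs.
\emph{Discrete Math.}, 310:1204--1209, 2010.

\bibitem{Sie26}
S.~Siebertz.
Definable decompositions for graphs of bounded cliquewidth.
arXiv:2611.36387, 2026.

\bibitem{Tam03}
H.~Tamaki.
A linear time heuristic for the branch-decomposition of planar graphs.
In \emph{ESA 2003}, LNCS 2832, pages 765--775.

\end{thebibliography}

\appendix

\section{Monadic Second Order Predicates}\label{appPred}
We list the predicates of Lemma \ref{lemDef}. The parameters are $R$, $F$, $F'$,
$O$ and $V_1,\ldots,V_6$, and $\Edge(e,x,y)$ abbreviates $e=\{x,y\}$. For either
forest $\Gamma\in\{T,U\}$, the ancestor and parent relations are obtained from
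its adjacency relation. Indeed, $x$ is an ancestor of $y$ if and only if a
search from $y$ that does not continue past $x$ finds no root other than $x$.
\begin{align*}
\Anc_\Gamma(x,y)\Leftrightarrow{}&\exists Z\,\big(y\in Z\wedge
  Z\cap R\subseteq\{x\}\\
  &\wedge\forall u\,\forall u'\,((u\in Z\wedge u\neq x\wedge
  \Adj_\Gamma(u,u'))\to u'\in Z)\big)\\
\Par_\Gamma(x,y)\Leftrightarrow{}&\Adj_\Gamma(x,y)\wedge\Anc_\Gamma(x,y)
\end{align*}
We define $T$ first, then the representatives of the edges of $L$, and then $U$.
\begin{align*}
\Adj_T(x,y)\Leftrightarrow{}&(\exists e\in F)\,\Edge(e,x,y)\\
\Rep(e,x,y)\Leftrightarrow{}&(e\in F\wedge\Edge(e,x,y))\\
  &\vee\exists v\,\exists x'\,\exists y'\,\big(x\neq y\wedge\Par_T(v,x)
  \wedge\Par_T(v,y)\\
  &\qquad\wedge\Anc_T(x,x')\wedge\Anc_T(y,y')\wedge\Edge(e,x',y')\big)\\
\Adj_U(x,y)\Leftrightarrow{}&(\exists e\in F')\,\Rep(e,x,y)\\
\Parent(x,y)\Leftrightarrow{}&\Par_U(x,y)
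\end{align*}
The remaining predicates express that $w$ owns $e$, that $w\in S_y$, that
$y\in Y_x$ and that $w\in X_x$.
\begin{align*}
\Own(w,e)\Leftrightarrow{}&e\notin F\wedge\exists z\,\Big(\Edge(e,w,z)\wedge
  \big(e\in O\leftrightarrow\bigvee_{i<j}(w\in V_i\wedge z\in V_j)\big)\Big)\\
\InS(y,w)\Leftrightarrow{}&w=y\vee\exists e\,\exists u\,\exists u'\,
  \big(\Own(w,e)\wedge\Edge(e,u,u')\\
  &\qquad\wedge\Anc_T(y,u)\wedge\neg\Anc_T(y,u')\big)\\
\InY(x,y)\Leftrightarrow{}&y=x\vee\big(\neg\Anc_U(x,y)\wedge
  \exists e\,\exists z\,(\Anc_U(x,z)\wedge\Rep(e,y,z))\big)\\
\Bag(x,w)\Leftrightarrow{}&\exists y\,(\InY(x,y)\wedge\InS(y,w))
\end{align*}

\end{document}
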